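\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}

\begin{document}
\title[Topological freeness and a geometric series]
{Topologically free partial actions and a geometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L55}

\begin{abstract}
Exel, Laca and Quigg proved that every nonzero ideal in the reduced crossed
product of $C_0(X)$ by a topologically free partial action contains a nonzero
element of $C_0(X)$. We give a short proof that exhibits such an element by
summing a geometric series. It uses no quotient algebra, no states and no norm
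estimate from below in a representation, and it applies to ideals that need not
be closed. The same computation yields their results on simplicity and on the
lattice of ideals.
\end{abstract}
\maketitle

\section*{Introduction}

In this paper we give an elementary proof of the main theorem of Exel, Laca and
Quigg \cite[Theorem 2.6]{elq}: if a discrete group $G$ has a topologically free
partial action on a locally compact Hausdorff space $X$, then every nonzero
ideal $I$ of $C_0(X)\rtimes_r G$ meets $C_0(X)$ nontrivially. The usual proofs
assume that $I\cap C_0(X)=\{0\}$, deduce that $C_0(X)$ sits isometrically in the
quotient by $I$, and then bound the conditional expectation by the quotient
norm. This is done either by cutting down with functions that almost preserve a
norm \cite{elq,exe-book}, or by extending pure states or irreducible
representations \cite{arc-spi,bnrsw}. We work inside $I$ instead, and solve an
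equation for the function we want.

Section~\ref{prelim-sect} fixes notation and lists what we need about crossed
products. These facts hold for all partial actions, and no result of \cite{elq}
is assumed.

In Section~\ref{free-sect} we prove the main result, Theorem~\ref{main}. We
approximate a suitable $b\in I$ once, to within distance $1$, by a finite sum
$c$. Topological freeness provides functions $g\neq0$ and $h$ with $\|h\|\leq1$
and $gch=g$. Then
$$
gbh=g\bigl(1-(c-b)h\bigr),
$$
and since the last factor is invertible, $g\in I$. Removing the off-diagonal
terms of $c$ by cutting down is a familiar device \cite{ell,kis,elq,kom}, and
inverting an element close to $1$ is how Powers \cite{pow} and Cuntz \cite{cun}
finish their proofs of simplicity. There the invertible element lies in the
ideal, which is therefore the whole algebra. Our observation is that an
invertible \emph{factor} suffices, so that this ending is available for proper
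ideals, without a unit or minimality. We compare the argument with earlier ones
in Remarks~\ref{compare} and~\ref{banach}.

In Section~\ref{ideal-sect} we derive the simplicity criterion
\cite[Corollary 2.9]{elq} and the description of the lattice of ideals
\cite[Theorem 3.5]{elq}. For the latter we repeat the computation near a closed
invariant set. This makes it unnecessary to form the crossed product of the
quotient action, to establish an exact sequence, or to pass the approximation
property to quotients.

\section{Partial actions and their crossed products.}\label{prelim-sect}

Throughout, $G$ is a discrete group with identity $e$ and $X$ is a locally
compact Hausdorff space; there are no countability assumptions. For $W\subset X$
open we regard $C_c(W)$ and $C_0(W)$ as subsets of $C_0(X)$, extending functions
by zero. Ideals are two-sided, and are closed only when we say so.

Fix a partial action $\theta$ of $G$ on $X$. It consists of open sets
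$U_t\subset X$ and homeomorphisms $\theta_t:U_{t\inv}\to U_t$, with $\theta_e$
the identity of $X$ and with $\theta_s\theta_t$ a restriction of $\theta_{st}$.
Put $D_t=C_0(U_t)$, and define $\alpha_t:D_{t\inv}\to D_t$ by
$\alpha_t(f)=f\circ\theta_{t\inv}$. The \emph{finite sums}
$c=\sum_t c_t\delta_t$, with $c_t\in D_t$, form a $*$-algebra under
\begin{equation}\label{operations}
(f\delta_s)(f'\delta_t)=\alpha_s\bigl(\alpha_{s\inv}(f)f'\bigr)\delta_{st},
\qquad
(f\delta_s)^*=\alpha_{s\inv}(\bar f)\delta_{s\inv},
\end{equation}
and we identify $f\in C_0(X)$ with $f\delta_e$. In particular, for
$g,h\in C_0(X)$ and $f\in D_t$ we have $g(f\delta_t)h=f'\delta_t$, where
$f'\in D_t$ is given by
\begin{equation}\label{sandwich}
f'(y)=g(y)\,f(y)\,h(\theta_{t\inv}(y)),\qquad y\in U_t.
\end{equation}

The full crossed product $C_0(X)\rtimes G$ is the completion of this $*$-algebra
in its largest $C^*$-norm, and the reduced crossed product $C_0(X)\rtimes_r G$
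is its completion in the regular representation \cite{mac,exe-afb}. Each contains
$C_0(X)$ with its supremum norm, and on each the map $c\mapsto c_e$ extends to a
linear contraction $E$ onto $C_0(X)$. On the reduced crossed product $E$ is
faithful, meaning that $E(a^*a)\neq0$ for $a\neq0$
\cite[Proposition 2.12]{exe-afb}.

\section{Topological freeness and faithful representations.}\label{free-sect}

\begin{definition}[\cite{elq}, cf.\ \cite{arc-spi}]
We call $\theta$ \emph{topologically free} if, for each $t\neq e$, every nonempty
open subset of $U_{t\inv}$ contains a point $x$ with $\theta_t(x)\neq x$.
\end{definition}

The hypothesis enters only through the following standard separation argument.

\begin{lemma}\label{shrink}
Suppose $\theta$ is topologically free and $T\subset G\setminus\{e\}$ is finite.
Every nonempty open set $V\subset X$ contains a nonempty open set $W$ such that
no $\theta_t$ with $t\in T$ carries a point of $W$ into $W$.
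\end{lemma}

\begin{proof}
The property passes to subsets of $W$, so we may treat one $t$ at a time. If
$V\cap U_{t\inv}$ is empty, take $W=V$. Otherwise it contains a point $x$ moved by
$\theta_t$. Choose disjoint open sets $V_1\ni x$ and $V_2\ni\theta_t(x)$, and take
$W=V\cap V_1\cap\theta_t\inv(V_2)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.6]{elq}}]\label{main}
Let $\theta$ be topologically free. Then every nonzero ideal $I$ of
$C_0(X)\rtimes_r G$, closed or not, contains a nonzero element of $C_0(X)$.
Consequently, the faithful representations of $C_0(X)\rtimes_r G$ are exactly
those whose restriction to $C_0(X)$ is faithful.
\end{theorem}

\begin{proof}
Since $E$ is faithful, there is $b\in I$ with $\|E(b)\|=2$. Choose a finite sum
$c=\sum_t c_t\delta_t$ with $\|c-b\|<1$. Then $\|c_e\|>1$, so the open set
$V=\{x:|c_e(x)|>1\}$ is nonempty. Let $W\subset V$ be given by Lemma~\ref{shrink}
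for $T=\{t\neq e:c_t\neq0\}$.

Take any nonzero $g\in C_c(W)$, choose $k\in C_c(W)$ with $0\leq k\leq1$ and $k=1$
on the support of $g$, and put $h=k/c_e\in C_c(W)$. By \eqref{sandwich} and the
choice of $W$ we have $g(c_t\delta_t)h=0$ for $t\neq e$, so
$$
gch=gc_eh=g.
$$
Since $\|h\|\leq1$, the element $r=(c-b)h$ has norm less than $1$, and
$gbh=g-gr$. Hence
\begin{equation}\label{series}
g=gbh+gbh\,(r+r^2+r^3+\cdots)\in I.
\end{equation}
For the last assertion, take $I$ to be the kernel of the representation.
\end{proof}

\begin{remark}\label{compare}
The proof in \cite[\S2]{elq} first shows that the fixed point sets are nowhere
dense. It then constructs, for each $b$ and each $\epsilon>0$, a function $h$ with
$0\leq h\leq1$ such that
$$
\|hbh-hE(b)h\|\leq\epsilon
\quad\text{and}\quad
\|hE(b)h\|\geq\|E(b)\|-\epsilon.
$$
These estimates are carried to the quotient by $I$, using the fact that injective
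$*$-homomorphisms are isometric, and $\epsilon$ is sent to $0$. For compactly
supported elements the cutting down can be made exact, as in Komura's recent
elementary treatment of effective groupoids
\cite[Lemma 1.6.4 and Proposition 1.6.5]{kom}; our equality $gch=gc_eh$ is a step
of the same kind.

The shortest earlier argument we know is that of Archbold and Spielberg
\cite{arc-spi}, recast in terms of states as in \cite[\S3]{bnrsw}. One embeds
$C_0(X)$ isometrically in the quotient $C^*$-algebra and extends evaluation at $x$
to a state by the Hahn--Banach theorem. A multiplicative domain argument shows
that this state kills $c_t\delta_t$ unless $\theta_t$ fixes $x$. The points fixed
by none of the finitely many $\theta_t$ involved are shown to be dense, which
gives $\|E(c)\|\leq\|c+I\|$, and one passes to the limit.

Both routes also use separation of points, Urysohn functions and the faithfulness
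of $E$. The proof above keeps only these common ingredients, and puts
\eqref{series} in place of all the others.
\end{remark}

\begin{remark}\label{banach}
After the choice of $b$, the proof uses no $C^*$-algebra theory. Let $\theta$ be
topologically free, and complete the finite sums in any submultiplicative norm
which is the supremum norm on $C_0(X)$ and satisfies $\|c_e\|\leq\|c\|$. The same
words show that every ideal not contained in $\ker E$ contains a nonzero element
of $C_0(X)$. For closed ideals, Banach algebra results of this type were obtained
in \cite{bk,bkm,rol}. In the proof for $\ell^1$-crossed products in \cite{rol}, the
isometric embedding into the quotient comes from the minimality of the supremum
norm among algebra norms, a theorem which is not needed here. For global actions
and $C^*$-norms, the statement about ideals that are not closed also follows from
\cite[Lemma 3.2]{pas-phi}.
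\end{remark}

\section{Invariant open sets and the lattice of ideals.}\label{ideal-sect}

Until further notice $B$ denotes either the full or the reduced crossed product,
and $\langle S\rangle$ is the closed ideal of $B$ generated by $S$. A set
$Y\subset X$ is \emph{invariant} when each $\theta_t$ maps $Y\cap U_{t\inv}$ into
$Y$. In that case $\theta$ restricts to a partial action on $Y$, and
$X\setminus Y$ is invariant as well, because $\theta_{t\inv}=\theta_t\inv$. We first
record some well-known facts that do not involve freeness.

\begin{lemma}\label{invariant}
\textup{(i)} If $J$ is a closed ideal of $B$, then $J\cap C_0(X)=C_0(U)$ for an
invariant open set $U$, and $f\delta_t\in J$ for all $f\in D_t\cap C_0(U)$.

\textup{(ii)} If $U$ is open and invariant, then
$\langle C_0(U)\rangle\cap C_0(X)=C_0(U)$.
\end{lemma}

\begin{proof}
(i) The closed ideal $J\cap C_0(X)$ of $C_0(X)$ is $C_0(U)$ for some open $U$. For
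$f\in D_t$, the element $z=f\delta_t$ satisfies
\begin{equation}\label{squares}
zz^*=|f|^2,\qquad z^*z=|\alpha_{t\inv}(f)|^2.
\end{equation}
By the $C^*$-identity in $B/J$, the conditions $f\in J$, $z\in J$ and
$\alpha_{t\inv}(f)\in J$ are therefore equivalent. This gives both claims.

(ii) The products $(f\delta_s)u(f'\delta_t)$ with $u\in C_0(U)$ span a dense
subspace of $\langle C_0(U)\rangle$. The map $E$ kills such a product unless
$t=s\inv$, in which case the product is $\alpha_s(\alpha_{s\inv}(f)uf')$ and lies in
$C_0(U)$ by invariance. So $E$ maps $\langle C_0(U)\rangle$ into $C_0(U)$, and it
fixes every element of $C_0(X)$.
\end{proof}

\begin{corollary}[{\cite[Corollary 2.9]{elq}}]
If $\theta$ is topologically free and its only invariant open sets are $\emptyset$
and $X$, then $C_0(X)\rtimes_r G$ is simple.
\end{corollary}

\begin{proof}
For a nonzero closed ideal $J$, the set $U$ of Lemma~\ref{invariant}(i) is nonempty
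by Theorem~\ref{main}. Thus $U=X$, and $J$ contains every finite sum.
\end{proof}

\begin{proposition}\label{expectation}
If $\theta$ is topologically free on every closed invariant subset of $X$, then
$E(J)\subset J$ for every closed ideal $J$ of $B$.
\end{proposition}

\begin{proof}
Write $J\cap C_0(X)=C_0(U)$ and let $\Omega=X\setminus U$, a closed invariant set.
If the conclusion fails, there is $b\in J$ such that $E(b)$ takes the value $2$ at
some point of $\Omega$. Choose a finite sum $c$ with $\|c-b\|<1$, so that
$V=\{x:|c_e(x)|>1\}$ meets $\Omega$, and let $T=\{t\neq e:c_t\neq0\}$. By
Lemma~\ref{shrink}, applied to the partial action on $\Omega$, there is an open set
$W\subset V$ meeting $\Omega$ such that no $\theta_t$ with $t\in T$ carries a point of
$W\cap\Omega$ into $W\cap\Omega$.

Choose $g\in C_c(W)$ not identically zero on $\Omega$, and define $h\in C_c(W)$ and
$r=(c-b)h$ as in the proof of Theorem~\ref{main}. Then $gc_eh=g$ and $\|r\|<1$. For
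$t\in T$ the coefficient of $g(c_t\delta_t)h$ vanishes on $\Omega$, by
\eqref{sandwich} and the invariance of $\Omega$, so $g(c_t\delta_t)h\in J$ by
Lemma~\ref{invariant}(i). Hence
$$
g-gr=gbh-\sum_{t\in T}g(c_t\delta_t)h\in J.
$$
Summing the geometric series gives $g\in J$. Thus $g\in C_0(U)$, contrary to its
choice.
\end{proof}

It remains to recover $J$ from $E(J)$. This is the role of the next condition,
which we use through Exel's summation method for Fourier series
\cite[\S4]{exe-afb}.

\begin{definition}[\cite{exe-afb,elq}]
We say that $\theta$ has the \emph{approximation property} if there is a net of
finitely supported maps $a_i:G\to C_0(X)$ for which the sums
$\sum_t a_i(t)^*a_i(t)$ are bounded in norm and
$$
\sum_t a_i(st)^*(f\delta_s)a_i(t)\longrightarrow f\delta_s
\qquad\text{for all }s\in G,\ f\in D_s.
$$
\end{definition}

\begin{theorem}[{\cite[Theorem 3.5]{elq}}]\label{lattice}
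Suppose $\theta$ has the approximation property and is topologically free on every
closed invariant subset of $X$. Then $U\mapsto\langle C_0(U)\rangle$ is an
isomorphism between the lattice of invariant open subsets of $X$ and the lattice of
closed ideals of $C_0(X)\rtimes G$.
\end{theorem}

\begin{proof}
Let $B=C_0(X)\rtimes G$. The maps $C_0(U)\mapsto\langle C_0(U)\rangle$ and
$J\mapsto J\cap C_0(X)$ preserve inclusions. By Lemma~\ref{invariant} it is thus
enough to show that a closed ideal $J$ with $J\cap C_0(X)=C_0(U)$ is contained in
$\langle C_0(U)\rangle$.

Represent $B$ faithfully on a Hilbert space $H$, and let $\lambda$ be the left
regular representation of $G$. By maximality of the norm,
$f\delta_s\mapsto f\delta_s\otimes\lambda_s$ extends to a representation $\Delta$ of
$B$ on $\ell^2(G,H)$. For a finite sum $c$, the $(st,t)$ matrix entry of $\Delta(c)$ is
$c_s\delta_s$. Since $\|f\delta_s\|=\|f\|$ by \eqref{squares}, the map $c\mapsto c_s$
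extends to a contraction $b\mapsto b_s$ from $B$ to $D_s$, and the $(st,t)$ entry of
$\Delta(b)$ is $b_s\delta_s$.

Define $S_i:H\to\ell^2(G,H)$ by $(S_i\xi)(t)=a_i(t)\xi$, and put
$$
\Phi_i(b)=S_i^*\Delta(b)S_i=\sum_{s,t}a_i(st)^*(b_s\delta_s)a_i(t),
$$
a sum with finitely many nonzero terms. The maps $\Phi_i$ are uniformly bounded,
because $S_i^*S_i=\sum_t a_i(t)^*a_i(t)$, and $\Phi_i(c)\to c$ for every finite sum
$c$. Hence $\Phi_i(b)\to b$ for every $b\in B$.

For $f\in D_s$ the identity $E(b(f\delta_s)^*)=b_s\bar f$ holds for finite sums $b$ by
\eqref{operations}, and so for all $b$. If $b\in J$, take $f=b_s$ and apply
Proposition~\ref{expectation} to get $|b_s|^2\in C_0(U)$. Then $b_s\in C_0(U)$, so
$b_s\delta_s\in\langle C_0(U)\rangle$ by Lemma~\ref{invariant}. It follows that each
$\Phi_i(b)$, and therefore $b$, lies in $\langle C_0(U)\rangle$.
\end{proof}

\begin{remark}
Giordano and Sierakowski \cite{gio-sie} have extended Theorem~\ref{lattice} to
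reduced crossed products by exact partial actions on $C^*$-algebras that need not
be commutative. Our argument divides by the function $c_e$ on an open set, and we
make no claim to simplify the noncommutative case.
\end{remark}

\end{document}
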